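\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\vol}{\mathrm{vol}}
\newcommand{\HH}{\mathbb{H}^{3}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Sh}{\mathcal{S}}

\begin{document}

\title{Volume cocycle and longitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Inoue's theorem that the state sums of the volume cocycle of a hyperbolic knot are $-1$, $0$ or $1$ times the volume.
By Stokes' theorem, this cocycle is cohomologous to the volume times an integer cocycle which records the image of the longitude.
We also recover Inoue's criteria for invertibility and amphicheirality.
\end{abstract}

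\maketitle

\section{Introduction}

A quandle cocycle assigns a state sum to each coloring of a knot diagram, and these sums form a knot invariant \cite{CJKLS}.
For a hyperbolic knot of volume $V$, A. Inoue \cite{Inoue} built a cocycle $\vol$ of the knot quandle from volumes of tetrahedra.
He proved that every state sum is $-V$, $0$ or $V$, and that $V$ occurs.
His proof checks the cocycle condition by Pachner moves, cuts the knot complement into pieces, glues maps of the pieces into a self-map, and bounds its degree by simplicial volume.
Inoue and Y. Kabaya \cite{IK} later obtained the cocycle condition from a chain map, and computed the complex volume through a triangulation of the complement.
T. Nosaka \cite{Nosaka} related such state sums to the fundamental class by way of relative group homology.

In this paper, we derive Inoue's theorem (Theorem \ref{thm:main}) from the identity
\[
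 \vol = V\lambda + \delta F
\]
(Proposition \ref{prop:main}), where $\lambda$ is the longitude cocycle and $\delta F$ is an explicit coboundary.
The identity concerns a single crossing and follows from Stokes' theorem.
It gives at once the cocycle condition, the fact that each state sum is $kV$ for an integer $k$, and the value $k=1$ for the Wirtinger coloring.
Iterating a coloring replaces $k$ by its powers, and since the state sums of one diagram are bounded, $|k|\le 1$.
No decomposition or self-map of the complement is constructed, and neither simplicial volume nor volume rigidity is used.
The symmetry criteria of \cite{Inoue} then follow with the help of classical theorems of Malcev and Waldhausen (Theorem \ref{thm:symmetry}).

Several ingredients are known.
The longitude cocycle and the computation of its state sum are due to M. Eisermann \cite{Eis1,Eis2}.
The integer $k$ is familiar as a mapping degree (see \cite{SW}), and iteration is the usual way to see that a bounded set of degrees of self-maps lies in $\{-1,0,1\}$.
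The four tetrahedra at a crossing form the octahedron used by D. Thurston and J. Weeks (see \cite{Weeks}), and H. Kim, S. Kim and S. Yoon \cite{KKY} use the cusp sections of these octahedra to write the cusp shape as a sum over crossings.
To our knowledge, the identity above and the resulting proof are new.

\section{Preliminaries}

\subsection{Knot quandle}

Let $K$ be an oriented hyperbolic knot in $S^{3}$.
Put $M=S^{3}\setminus K$ and $G=\pi_{1}(M)$, and let $V$ be the volume of $M$.
Let $(m,l)$ be a pair of a positive meridian and a preferred longitude, and $P=\langle m,l\rangle\cong\mathbb{Z}^{2}$.
With $\rho$ the holonomy representation, $G$ acts on $\overline{\HH}$ from the right by $a\cdot g=\rho(g)^{-1}(a)$.
We use two textbook facts of hyperbolic geometry \cite[Chapters C and D]{BP}.
\begin{itemize}
\item[(H1)] There is an upper half-space model, with height $t$ and linear horizontal coordinates $(u,v)$, in which $P$ is the stabilizer of $\infty$, and $l$ and $m$ act by adding $1$ to $u$ and to $v$ respectively.
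For large $T$, the cusp $\{t>T\}/P$ embeds in $M$ with compact complement.
\item[(H2)] The volumes of geodesic tetrahedra with vertices in $\overline{\HH}$ are bounded by a constant $v_{3}$.
\end{itemize}
By the right-hand rule, the longitude, the meridian and the direction toward $K$ form a positive frame.
Hence $(u,v,t)$ is positively oriented, and the volume form is $\omega=\alpha t^{-3}\,du\wedge dv\wedge dt$ with a constant $\alpha>0$.
An element commuting with $m$ fixes $\infty$, so the centralizer of $m$ is $P$.

The \emph{knot quandle} $Q=\Q(K)$ is the conjugacy class of $m$, with the operation $x*y=y^{-1}xy$.
For each $x\in Q$, choose $g_{x}\in G$ with $x=g_{x}^{-1}mg_{x}$, taking $g_{m}=1$.
The fixed point of $x$ is $x_{\infty}=\infty\cdot g_{x}$, and $(x*y)_{\infty}=x_{\infty}\cdot y$.
If $x_{\infty}=y_{\infty}$, then $g_{x}g_{y}^{-1}\in P$ and so $x=y$.
Since $g_{x}\,y\,g_{x*y}^{-1}$ commutes with $m$, we may define
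\[
 \lambda(x,y)=\text{the exponent of $l$ in } g_{x}\,y\,g_{x*y}^{-1}\in P .
\]

\subsection{Quandle cocycle invariant}

Let $D$ be a diagram of $K$ with $n$ crossings, and $Z$ a non-empty right $G$-set.
A \emph{shadow coloring} $\Sh$ colors the arcs of $D$ by $Q$ and the regions by $Z$, subject to two rules.
If the over-arc at a crossing has color $y$ and the under-arc on its right has color $x$, then the under-arc on its left has color $x*y$.
If the region on the right of an arc of color $x$ has color $r$, then the region on its left has color $r\cdot x$.
The second rule is consistent around each crossing because $xy=y(x*y)$.
Thus every coloring of the arcs extends to a shadow coloring, with any prescribed color on one region.

For $\theta:Z\times Q\times Q\to\mathbb{R}$, the \emph{state sum} is
\[
 \Phi(\Sh,\theta)=\sum_{c}\varepsilon(c)\,\theta(r,x,y).
\]
Here $c$ runs over the crossings, $\varepsilon(c)$ is the sign, $x$ and $y$ are as in the first rule, and $r$ is the color of the region on the right of both strands.
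We call $\theta$ a \emph{$2$-cocycle} if $\theta(r,x,x)=0$ and
\begin{multline}\label{eq:cocycle}
 \theta(r,x,y)+\theta(r\cdot y,x*y,z)+\theta(r,y,z)\\
 =\theta(r\cdot x,y,z)+\theta(r,x,z)+\theta(r\cdot z,x*z,y*z)
\end{multline}
for all $r,x,y,z$.
The multi-set of its state sums is then the \emph{quandle cocycle invariant}.
We regard $\lambda$ as a function of $(r,x,y)$ independent of $r$.
For $F:Z\times Q\to\mathbb{R}$, put
\[
 \delta F(r,x,y)=F(r,x)+F(r\cdot x,y)-F(r,y)-F(r\cdot y,x*y).
\]

We may assume that $m$ is the Wirtinger generator of an arc of $D$.
Travel once along $K$ from this arc, passing under arcs with generators $w_{1},\dots,w_{n}$ at crossings of signs $\varepsilon_{1},\dots,\varepsilon_{n}$.
The usual formula for the longitude is
\begin{equation}\label{eq:longitude}
 w_{1}^{\varepsilon_{1}}\cdots w_{n}^{\varepsilon_{n}}=l\,m^{\varepsilon_{1}+\dots+\varepsilon_{n}}.
\end{equation}
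The first coloring rule is the Wirtinger relation, so colorings of the arcs correspond to endomorphisms $\varphi$ of $G$ with $\varphi(m)\in Q$.
If $\varphi$ belongs to $\Sh$ and $x_{0}=\varphi(m)$, put $\varphi_{\Sh}(g)=g_{x_{0}}\varphi(g)g_{x_{0}}^{-1}$.
This endomorphism fixes $m$, and hence sends $l$ into $P\cap[G,G]=\langle l\rangle$.
Define the integer $k(\Sh)$ by
\[
 \varphi_{\Sh}(l)=l^{k(\Sh)}.
\]
Part (1) of the next lemma is standard, and part (2) is Eisermann's \cite{Eis1,Eis2}.

\begin{lemma}\label{lem:sums}
{\rm (1)} $\delta F$ is a $2$-cocycle, and $\Phi(\Sh,\delta F)=0$.

{\rm (2)} $\lambda$ is a $2$-cocycle, and $\Phi(\Sh,\lambda)=k(\Sh)$.
\end{lemma}

\begin{proof}
Both functions vanish when $x=y$.

(1) For $\theta=\delta F$, each side of \eqref{eq:cocycle} reduces to
\begin{multline*}
 F(r,x)+F(r\cdot x,y)+F(r\cdot xy,z)\\
 -F(r,z)-F(r\cdot z,y*z)-F(r\cdot yz,(x*y)*z).
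\end{multline*}
Label each edge of the projection of $K$ by $F(r,x)$, where $x$ is its color and $r$ is the color on its right.
Then $\varepsilon(c)\,\delta F$ is the sum of the two labels entering $c$ minus the sum of the two leaving $c$.
So every label cancels in the state sum.

(2) After cancelling $\lambda(y,z)$, each side of \eqref{eq:cocycle} is the exponent of $l$ in $g_{x}\,yz\,g_{(x*y)*z}^{-1}$, because $yz=z(y*z)$.
Let $x_{0},x_{1},\dots,x_{n}=x_{0}$ be the successive colors of the arcs along $K$.
For either sign, the $i$-th crossing contributes the exponent of $l$ in $g_{x_{i-1}}\varphi(w_{i})^{\varepsilon_{i}}g_{x_{i}}^{-1}\in P$.
By \eqref{eq:longitude}, the product of these elements is $\varphi_{\Sh}(l)\,m^{\varepsilon_{1}+\dots+\varepsilon_{n}}$.
\end{proof}

\section{The volume cocycle counts longitudes}

Fix $p\in\HH$, and let $Z$ be any non-empty $G$-invariant subset of $\HH$.
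This includes the setting of \cite{Inoue}, where regions are colored by homotopy classes of paths between two fixed points of $M$.
Indeed, taking the endpoints of their lifts from $p$ identifies those classes with one $G$-orbit.

Write $[a,b,c,d]$ for the signed volume of a geodesic tetrahedron; it is alternating and $G$-invariant.
When $x\in Q$ appears as a vertex, it stands for $x_{\infty}$.
Inoue's function is
\begin{equation}\label{eq:vol}
\begin{split}
 \vol(r,x,y)={}&[p,r,x,y]+[p,r\cdot x,y,x]\\
 &+[p,r\cdot xy,x*y,y]+[p,r\cdot y,y,x*y].
\end{split}
\end{equation}

For $x\in Q$ and $a\in\overline{\HH}\setminus\{x_{\infty}\}$, let $\pi_{x}(a)=(u_{x}(a),v_{x}(a))$ be the horizontal coordinates of $a\cdot g_{x}^{-1}$.
By (H1) and the definition of $\lambda$,
\begin{equation}\label{eq:shift}
 \pi_{x}(a\cdot x)=\pi_{x}(a)+(0,1),\qquad
 u_{x*y}(a\cdot y)=u_{x}(a)+\lambda(x,y).
\end{equation}
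The signed area of a triangle as seen from $x_{\infty}$ is
\[
 A_{x}(a,b,c)=\tfrac12\det\bigl(\pi_{x}(a)-\pi_{x}(c),\ \pi_{x}(b)-\pi_{x}(c)\bigr).
\]

\begin{lemma}\label{lem:stokes}
There is a $G$-invariant function $\beta$ of three vertices such that, for all $a,b\in\HH$ and all distinct $x,y\in Q$,
\begin{equation}\label{eq:stokes}
\begin{split}
 [a,b,x,y]={}&\beta(b,x,y)-\beta(a,x,y)+\beta(a,b,y)-\beta(a,b,x)\\
 &+V\bigl(A_{y}(a,b,x)-A_{x}(a,b,y)\bigr).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
On the cusp, $\omega$ has the primitive
\[
 \eta_{0}=\Bigl(V-\frac{\alpha}{2t^{2}}\Bigr)\,du\wedge dv .
\]
Using a cutoff function, take a $2$-form $\eta_{1}$ on $M$ equal to $\eta_{0}$ for large $t$.
Then $\omega-d\eta_{1}$ has compact support, and by Stokes' theorem its integral is $V-\lim_{T\to\infty}(V-\alpha/(2T^{2}))=0$.
On a connected oriented manifold, a compactly supported top form of integral zero has a compactly supported primitive \cite[Theorem 17.30]{Lee}.
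Adding this primitive to $\eta_{1}$, we get a form $\eta$ on $M$ with $d\eta=\omega$, and with $\eta=\eta_{0}$ for large $t$.

Lift $\eta$ to $\HH$, and let $\beta(a,b,c)$ be its integral over the oriented geodesic triangle $(a,b,c)$.
For the triangles in \eqref{eq:stokes}, the integrand vanishes near each ideal vertex.
Indeed, once $G$ has moved that vertex to $\infty$, the triangle lies in a vertical plane, on which $du\wedge dv=0$.
So $\beta$ is finite, and it is $G$-invariant.

Cut off the two ideal vertices of $(a,b,x,y)$ by geodesic triangles, apply Stokes' theorem, and let the cuts tend to the vertices.
(Parametrize the tetrahedron affinely in the Klein model and pull back the forms; this also covers flat tetrahedra.)
The four faces give the four terms in $\beta$.
After we apply $g_{y}^{-1}$, the cut near $y$, with its boundary orientation, projects vertically onto the triangle $(\pi_{y}(a),\pi_{y}(b),\pi_{y}(x))$, and its height tends uniformly to infinity.
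Hence its contribution tends to $VA_{y}(a,b,x)$.
Exchanging $x$ and $y$ reverses the orientation, so the other cut gives $-VA_{x}(a,b,y)$.
\end{proof}

\begin{proposition}\label{prop:main}
We have $\vol=V\lambda+\delta F$, where $F=F_{0}+\frac{V}{2}F_{1}$ and
\[
 F_{0}(r,x)=\beta(p,r\cdot x,x)-\beta(p,r,x),\qquad F_{1}(r,x)=u_{x}(p)+u_{x}(r).
\]
\end{proposition}

\begin{proof}
Both sides vanish at $(r,x,y)$ if $x=y$, so let $x\neq y$.
Put $p'=p\cdot y^{-1}$ and $r'=r\cdot x$, and for a function $f(a,b)$ write
\[
 \Delta f=f(p,r)-f(p,r')-f(p',r)+f(p',r').
\]
Moving the last two tetrahedra of \eqref{eq:vol} by $y^{-1}$ gives
\[
 \vol(r,x,y)=\Delta[a,b,x,y].
\]
We therefore apply $\Delta$ to the right-hand side of \eqref{eq:stokes}.

The first two terms disappear, since each depends on only one of $a$ and $b$.
In the next two, we move the triangles containing $p'$ by $y$, and find
\begin{align*}
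 \Delta\beta(a,b,y)&=F_{0}(r\cdot x,y)-F_{0}(r,y),\\
 -\Delta\beta(a,b,x)&=F_{0}(r,x)-F_{0}(r\cdot y,x*y).
\end{align*}
Thus the faces contribute $\delta F_{0}(r,x,y)$.

For the areas, bilinearity gives
\[
 2\Delta A_{z}(a,b,c)=\det\bigl(\pi_{z}(p)-\pi_{z}(p'),\ \pi_{z}(r)-\pi_{z}(r')\bigr).
\]
By \eqref{eq:shift}, the first vector is $(0,1)$ when $z=y$, and the second is $(0,-1)$ when $z=x$.
Hence
\begin{align*}
 2\Delta\bigl(&A_{y}(a,b,x)-A_{x}(a,b,y)\bigr)\\
 &=u_{y}(r\cdot x)-u_{y}(r)+u_{x}(p)-u_{x}(p')\\
 &=u_{y}(r\cdot x)-u_{y}(r)+u_{x}(p)-u_{x*y}(p)+\lambda(x,y)\\
 &=\delta F_{1}(r,x,y)+2\lambda(x,y),
\end{align*}
where the last two steps use the second equation of \eqref{eq:shift} at $p'$ and at $r$ respectively.
Thus the areas contribute $\frac{V}{2}\delta F_{1}+V\lambda$.
\end{proof}

\begin{theorem}[Inoue \cite{Inoue}]\label{thm:main}
The function $\vol$ is a $2$-cocycle.
For every shadow coloring $\Sh$ of $D$ by $\Q(K)$ and $Z$,
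\[
 \Phi(\Sh,\vol)=k(\Sh)\,V\qquad\text{and}\qquad k(\Sh)\in\{-1,0,1\}.
\]
If each arc is colored by its Wirtinger generator, then $\Phi(\Sh,\vol)=V$.
\end{theorem}

\begin{proof}
The cocycle condition and the formula follow from Proposition \ref{prop:main} and Lemma \ref{lem:sums}.
For the Wirtinger coloring, $\varphi_{\Sh}$ is the identity, so $k(\Sh)=1$.

Now let $\Sh$ be arbitrary and $k=k(\Sh)$.
For each $j\geq1$, the iterate $\varphi_{\Sh}^{\,j}$ fixes $m$ and sends $l$ to $l^{k^{j}}$.
So it gives a shadow coloring $\Sh_{j}$ of the same diagram with $k(\Sh_{j})=k^{j}$.
Every state sum on $D$ consists of $4n$ signed volumes of tetrahedra, and (H2) yields
\[
 |k|^{j}\,V=|\Phi(\Sh_{j},\vol)|\leq 4nv_{3}\qquad\text{for all } j\geq1 .
\]
Therefore $|k|\leq1$.
\end{proof}

\section{Detecting invertibility and amphicheirality}

Write $-K$ for the reverse of $K$, and $K^{*}$ for its mirror image.
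The knots $-K$, $K^{*}$ and $-K^{*}$ have group $G$, with meridian-longitude pairs $(m^{-1},l^{-1})$, $(m^{-1},l)$ and $(m,l^{-1})$ respectively.
In this section only, we use two classical theorems.
By Waldhausen's theorem, two oriented knots are equivalent if and only if an isomorphism of their groups matches their meridian-longitude pairs (\cite[Corollary 6.5]{Waldhausen}; see \cite[Section 2]{Eis2}).
By Malcev's theorem \cite{Malcev}, a surjective endomorphism of a finitely generated linear group, such as $G$, is injective.

The next lemma is a form of the standard argument that a map of degree one is surjective on fundamental groups.

\begin{lemma}\label{lem:auto}
An endomorphism $\varphi$ of $G$ with $\varphi(P)=P$ is an automorphism.
\end{lemma}

\begin{proof}
Let $E$ be the compact exterior of $K$, and $E'\to E$ the covering with group $\varphi(G)\supset P$.
The torus $\partial E$ lifts homeomorphically to a component $T'$ of $\partial E'$.
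All these spaces are aspherical.
The inclusion $P\to G$ is zero on $H_{2}$, because $\partial E$ bounds.
The inclusion $P\to\varphi(G)$ equals $\varphi\circ(\varphi|_{P})^{-1}$, so it factors through $P\to G$ and is also zero on $H_{2}$.
Thus $T'$ is null-homologous in $E'$, and $H_{3}(E',T')\neq0$.
This forces the connected manifold $E'$ to be compact with $\partial E'=T'$.
Hence the covering has one sheet, $\varphi$ is surjective, and Malcev's theorem applies.
\end{proof}

We may also color the diagram $D$ of $K$ by $\Q(-K)$, the conjugacy class of $m^{-1}$, and define $\vol$ by the same formula \eqref{eq:vol}.

\begin{theorem}[Inoue \cite{Inoue}]\label{thm:symmetry}
The state sums of $\vol$ for colorings of $D$ by $\Q(-K)$ and $Z$ also lie in $\{-V,0,V\}$. Moreover, $K$ is equivalent to
\begin{enumerate}
\item $-K^{*}$ if and only if $-V$ occurs for $\Q(K)$;
\item $-K$ if and only if $V$ occurs for $\Q(-K)$;
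\item $K^{*}$ if and only if $-V$ occurs for $\Q(-K)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\sigma=\pm1$, and apply Proposition \ref{prop:main} to the knot $\sigma K$, whose pair is $(m^{\sigma},l^{\sigma})$.
For a coloring of $D$ by $\Q(\sigma K)$, the normalized endomorphism $\varphi_{\Sh}$ sends $m$ to $m^{\sigma}$, and $\lambda$ counts powers of $l^{\sigma}$.
With these changes the proof of Lemma \ref{lem:sums} is the same.
Hence the state sums for $\Q(\sigma K)$ are exactly the numbers $kV$, $k\in\mathbb{Z}$, for which $G$ has an endomorphism with
\[
 (m,l)\longmapsto(m^{\sigma},l^{\sigma k}).
\]
The square of such an endomorphism sends $(m,l)$ to $(m,l^{k^{2}})$, so $|k|\leq1$ by Theorem \ref{thm:main}.
If $k=\pm1$, the endomorphism is an automorphism by Lemma \ref{lem:auto}.
For $(\sigma,k)=(1,-1)$, $(-1,1)$ and $(-1,-1)$, the pair on the right is that of $-K^{*}$, $-K$ and $K^{*}$ respectively.
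Waldhausen's theorem now gives the three equivalences.
\end{proof}

\section{Example}

For computations, Inoue uses a variant $\vol^{w}$, with $w\in Q$, in which all vertices are ideal.
It is given by \eqref{eq:vol} with $p=w_{\infty}$ and with region colors $z_{\infty}$, $z\in Q$.

\begin{proposition}
Theorems \ref{thm:main} and \ref{thm:symmetry} also hold for $\vol^{w}$.
\end{proposition}

\begin{proof}
If $a$ tends to an ideal point $\xi$ along a geodesic, then $[a,b,c,d]$ tends to $[\xi,b,c,d]$.
Indeed, the difference is a signed sum of the volumes of three tetrahedra with edge $a\xi$, and each of them has finite volume and decreases to a triangle.
Take $Z=\HH$, and keep the colors of the arcs fixed.
First let $p$ tend to $w_{\infty}$ along a geodesic.
Then let one region color $r$ tend to $z_{\infty}$ along a geodesic, so that each translate $r\cdot g$ tends to $z_{\infty}\cdot g$.
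In each step, only one vertex of each tetrahedron moves.
Hence the cocycle condition and the formula $\Phi=kV$ pass to the limit, with the same $k$.
\end{proof}

\begin{example}
The standard diagram of the figure eight knot has Wirtinger generators $a,b,c,d$, in order along the knot, with relations
\[
 b=d^{-1}ad,\qquad c=aba^{-1},\qquad d=b^{-1}cb,\qquad a=cdc^{-1}.
\]
Take $m=a$, so that $l=da^{-1}bc^{-1}$ by \eqref{eq:longitude}.
The Wirtinger coloring has state sum $V$, and a constant coloring of the arcs has state sum $0$.
The substitution
\[
 (a,b,c,d)\longmapsto(b^{-1},c^{-1},d^{-1},a^{-1})
\]
permutes the four relations, so it is a coloring by $\Q(-K)$.
It sends $m$ to $d^{-1}m^{-1}d$, and $l$ to $a^{-1}bc^{-1}d=d^{-1}ld$.
Thus $(\sigma,k)=(-1,-1)$, and the state sum is $-V$.
This agrees with the positive amphicheirality of the knot.
\end{example}

\end{document}
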